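\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{prob}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
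\numberwithin{equation}{section}

\begin{document}

\title[Hesselink normal forms in higher degree]{Hesselink normal forms of unipotent elements on irreducible Weyl modules, fundamental modules and spin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05}

\begin{abstract}
Let $G=\SL_n$ or $G=\Sp_{2n}$ in characteristic two, and let $L(\lambda)$ be a non-trivial self-dual irreducible $G$-module. Korhonen found the conjugacy class in $\Sp(L(\lambda))$ of each unipotent element $u\in G$ for $\lambda=\varpi_1+\varpi_{n-1}$ and $\lambda=\varpi_2$, respectively. We find it for all irreducible Weyl modules, for the spin module, and for the heads of an infinite series of reducible Weyl modules that begins with Korhonen's. For the weights $\varpi_k+\varpi_{n-k}$ and $\varpi_k$, with $k$ and $n$ arbitrary, we find the class on the tilting module for all $u$, and on $L(\lambda)$ when $u$ has enough summands of odd size.
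\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic two. If $L(\lambda)$ is a non-trivial self-dual irreducible module for a simple algebraic group $G$ over $K$, then $G$ preserves a symplectic form on it, unique up to a scalar \cite{Fon}. Korhonen \cite[Problem 1.2]{Kor} raised the following problem.

\begin{prob}\label{prob}
Given a unipotent element $u\in G$, find the conjugacy class of its image in $\Sp(L(\lambda))$.
\end{prob}

We consider $G=\SL(V)$ with $\dim V=n$ (\emph{type $A$}) and $G=\Sp(V)$ with $\dim V=2n$ (\emph{type $C$}). Call $\lambda$ \emph{basic of degree $\kappa$}, where $1\le\kappa\le n$, if $\lambda=\varpi_k+\varpi_{n-k}$ with $\kappa=2k$ in type $A$, or $\lambda=\varpi_\kappa$ in type $C$. The main theorems of \cite{Kor} solve Problem \ref{prob} for the basic weights of degree two. The later papers \cite{Kor21,Kor23} give Jordan forms on other modules of degree two. In higher degree, Himstedt and Symonds \cite{HS} found the Jordan forms on all exterior powers, but a Jordan form does not determine a symplectic class in characteristic two. We solve Problem \ref{prob} in the following cases.
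\begin{itemize}
\item The Weyl module $\Delta(\lambda)$ is irreducible (Theorem \ref{thmA}).
\item $\lambda$ is basic and $u$ has enough summands of odd size (Theorem \ref{thmA}).
\item $\lambda$ is basic of degree $2^{\nu_2(n+1)+1}$ (Theorem \ref{thmB}).
\item $L(\lambda)$ is the spin module (Theorem \ref{thmC}).
\end{itemize}
The case $\kappa=2$ of Theorems \ref{thmA} and \ref{thmB} recovers the classes found in \cite{Kor}.

To state the results, we recall Hesselink's classification \cite{Hes}, in the notation of \cite[Section 6]{Kor}. Write $V_d$ for a Jordan block of size $d$, and $X=u-1$. A symplectic $K[u]$-module $(N,b)$ is an orthogonal sum of modules $W(d)=V_d\oplus V_d^*$, with both summands totally singular, and of single blocks $V(2d)$. Its class is determined by the multiplicities $a_u(d)$ of the blocks $V_d$ and by the numbers $\varepsilon_u(d)\in\{0,1\}$. Here $\varepsilon_u(d)=1$ if $b(X^{d-1}x,x)\ne0$ for some $x\in\Ker X^d$; equivalently, $d$ is even and $V(d)$ is one of the summands. We have
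\begin{equation}\label{eq:rec}
2a_u(2d)=a_{u^2}(d)-a_u(2d-1)-a_u(2d+1),\qquad \varepsilon_u(4d)=\varepsilon_{u^2}(2d)
\end{equation}
(Section \ref{sec:not}). It is therefore enough to know, for $u,u^2,u^4,\ldots$, the invariants
\[\cJ_u(N)=\sum_{d\in\Gamma}a_u(d)[d]\in\Z\Gamma,\qquad \cE_u(N)=\{d\in\Gamma:\varepsilon_u(2d)=1\}.\]
Here $\Gamma$ is the group of odd positive integers under $(2i+1)*(2j+1)=2(i\oplus j)+1$, where $\oplus$ is binary addition without carry.

A \emph{token} is a pair $t=(w,g)$, consisting of a power of two $w=w(t)$, its \emph{weight}, and a \emph{label} $g=g(t)\in\Gamma$. For a multiset $\cC$ of tokens, $w(\cC)$ is the sum of the weights and $g(\cC)$ the $*$-product of the labels. Set $\cP(0)=\emptyset$ and $\cP(1)=\{(1,1)\}$. If $q\ge2$ is a power of two and $q/2<d\le q$, define the multiset
\[\cP(d)=\{(2w,g'):(w,g)\in\cP(d-q/2)\}\cup\{(w,g'):(w,g)\in\cP(q-d)\},\]
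where $g'=q-g$ if $w=1$ and $g'=g$ otherwise. For example, $\cP(3)=\{(1,3),(2,3)\}$ and $\cP(5)=\{(1,5),(2,3),(2,7)\}$.

Fix a decomposition of $V$ into summands $V_{d_i}$ in type $A$, and into orthogonal summands $W(d_i)$ or $V(2d_i)$ in type $C$. Put $\cP(u)=\bigcup_i\cP(d_i)$, and let $o(u)$ be the number of odd $d_i$. The character ring of $G$ is freely generated by the $\ch\Lambda^kV$ with $1\le k\le\operatorname{rank}G$. Let $\theta_u$ be the homomorphism from this ring to $\Z\Gamma$ which sends $\ch\Lambda^kV$ to the coefficient of $x^k$ in
\[\prod_{d}\ \prod_{(w,g)\in\cP(d)}(1+[g]x^w),\]
where $d$ runs over the sizes of the Jordan blocks of $u$ on $V$.

Next we define a multiset $\cC(u)$ and a subset $\cD_u(\lambda)\subseteq\Gamma$. In type $A$, let $\cC(u)$ be the union of the $\cP(d_i)$ with $d_i$ even. Put $\cD_u(\lambda)=\{1\}$ if $\cC(u)$ can be ordered so that $2k$ is the weight of an initial segment whenever $k\le n/2$ and $\varpi_k$ occurs in $\lambda$. Otherwise put $\cD_u(\lambda)=\emptyset$.

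In type $C$, let $\cC(u)$ consist of $\cP(d_i)$ for each summand $V(2d_i)$, and of a \emph{marked} copy of $\cP(d_i)$ for each summand $W(d_i)$ with $d_i$ even. We allow three moves:
\begin{enumerate}
\item[(M1)] erase a mark;
\item[(M2)] replace unmarked tokens $(w,g)$, $(w,g')$ by an unmarked token $(2w,g*g')$;
\item[(M3)] replace an unmarked token $(w,g)$ and a marked token of weight $2w$ by three unmarked tokens $(w,g)$.
\end{enumerate}
Write $\lambda=\varpi_{k_1}+\cdots+\varpi_{k_l}$ with $k_1\le\cdots\le k_l$. Then $\cD_u(\lambda)$ is the set of all $g(\cC_1)*\cdots*g(\cC_l)$, where $\cC_1\subseteq\cdots\subseteq\cC_l\subseteq\cC'$, $w(\cC_i)=k_i$, and $\cC'$ arises from $\cC(u)$ by moves. For $l=1$ the moves produce nothing new and can be ignored.

The following result is proved in Section \ref{sec:A}.

\begin{main}\label{thmA}
Let $\lambda\neq0$ be a self-dual dominant weight and let $u\in G$ be unipotent. Then
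\[\cJ_u(N)=\theta_u(\ch N)\qquad\text{and}\qquad\cE_u(N)=\cD_u(\lambda)\]
in each of the following cases:
\begin{enumerate}[\normalfont(i)]
\item $N=L(\lambda)=\Delta(\lambda)$;
\item $\lambda$ is basic and $N$ is the indecomposable tilting module $T(\lambda)$, with the symplectic form $b_\lambda$ of Section \ref{sec:A};
\item $\lambda$ is basic of degree $\kappa$, $o(u)\ge2\kappa-3$, and $N=L(\lambda)$.
\end{enumerate}
\end{main}

Since $o(u^2)\ge o(u)$, the hypotheses pass to powers of $u$, so the theorem determines the conjugacy class. The characters in (ii) and (iii) are known from $\SL_2$ by Howe duality; see \cite{AR,Fou}. The next result, proved in Section \ref{sec:B}, needs no assumption on $u$.

\begin{main}\label{thmB}
Let $\tau=\nu_2(n+1)$, and let $\lambda$ be basic of degree $\kappa=2^{\tau+1}$. Write the total weight of the tokens of weight at most $2^\tau$ in $\cP(u^{2^j})$ as $2^\tau-1+2^\tau\rho_j$, and let $\alpha$ be least with $\rho_\alpha>0$. Then $2^\alpha\mid\rho_\alpha$, and the invariants of $u$ on $L(\lambda)$ arise from those on $T(\lambda)$ by the following changes, and no others.
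\begin{enumerate}[\normalfont(i)]
\item If $\alpha=0$, remove two blocks of size $1$.
\item If $\alpha>0$ and $\rho_\alpha/2^\alpha$ is even, shorten two blocks of size $2^\alpha$ to size $2^\alpha-1$.
\item If $\alpha>0$ and $\rho_\alpha/2^\alpha$ is odd, shorten one block of size $2^\alpha$ to size $2^\alpha-2$, and set $\varepsilon_u(2^\alpha-2)=1$ if $\alpha>1$.
\item If $\alpha>0$, then $\varepsilon_u(2^\alpha)=1$ on $L(\lambda)$ if and only if $G$ has type $A$ or $\cC(u^{2^{\alpha-1}})$ contains a marked token of weight $\kappa$.
\end{enumerate}
\end{main}

Finally, in Section \ref{sec:C} we treat the spin module.

\begin{main}\label{thmC}
Let $G=\Sp(V)$ and $S=L(\varpi_n)$.
\begin{enumerate}[\normalfont(i)]
\item If $V$ has a summand $V(2d)$, then $\cJ_u(S)=0$. Otherwise $\cJ_u(S)=\prod_{t\in\cP(u)}(1+[g(t)])$.
\item If $V$ has a summand $W(d)$ with $d$ odd or $V(2d)$ with $d$ even, then $\cE_u(S)=\emptyset$. Otherwise $\cE_u(S)$ is the subgroup of $\Gamma$ generated by the labels in $\cP(u)$.
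\end{enumerate}
\end{main}

\begin{remark}
By \eqref{eq:tensor}, these theorems extend to twisted tensor products of the modules above. We do not solve Problem \ref{prob} for all basic weights and all $u$. The case of lowest degree left open is $\lambda=\varpi_3$ with $n\ge5$ odd and $o(u)=1$. The formulas of Theorem \ref{thmA} are false without some hypothesis (Example \ref{ex:fail}).
\end{remark}

Our method is to apply a tensor functor which replaces $u$ by an involution, and then to use Howe duality to turn the calculation of $\cE_u$ into a question on products of minors and Pfaffians. The functor is a form of semisimplification \cite{EO}; for groups of prime order such functors are studied in \cite{BFRSW,HKP}. The recursion for $\cP(d)$ restates \cite[Theorem 1.1]{HS}. The formula for $\cJ_u$ in Theorem \ref{thmA} (i), (ii) is a formal consequence of that theorem, so in those two cases the new content is the formula for $\cE_u$.

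\section{Notation}\label{sec:not}

For algebraic groups we follow \cite{Jan}. We write $\nabla(\lambda)$ for the induced module and $\Dist^+$ for the augmentation ideal of a distribution algebra. For a power of two $w$, we write $N^{[w]}$ for the twist of $N$ by the $w$th power map. If $N$ is a space of polynomials, $N^{[w]}$ is the space of their $w$th powers. Results in \cite{Kor} are numbered as in the arXiv version.

A bilinear form $\beta$ on $Q$ induces a form $\Lambda\beta$ on $\Lambda(Q)$ by determinants. If $\beta$ is symmetric and non-degenerate, we write $\langle\,,\rangle$ for $\Lambda\beta$. There is then a unique \emph{characteristic vector} $\chi\in\Lambda(Q)$ with $\langle x,x\rangle=\langle\chi,x\rangle^2$ for all $x$. It is multiplicative over orthogonal sums. It equals $1+p\wedge p'$ for a hyperbolic pair $p,p'$, and $1+p$ for a line with $\beta(p,p)=1$.

On restriction to $u^2$, the block $V_d$ becomes $V_{\lceil d/2\rceil}\oplus V_{\lfloor d/2\rfloor}$, and similarly for $W(d)$. The module $V(2d)$ becomes $V(d)^2$ for $d$ even and $W(d)$ for $d$ odd \cite[Lemma 6.13]{Kor}. This gives \eqref{eq:rec}. For powers of $u$ we always use the decomposition of $V$ obtained by these rules.

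The following facts are immediate by induction. We have $w(\cP(d))=d$ and $\cP(2d)=\{(2w,1):(w,g)\in\cP(d)\}$. The weights in $\cP(2d+1)$ are those in $\cP(d)\cup\cP(d+1)$. If $d$ is odd, then $\cP(d)$ has exactly one token of weight one, and its other tokens have labels different from $1$.

\section{Preliminaries}

If $z$ acts on $N$ with $z^2=1$, put $D_zN=\Ker(z-1)/\im(z-1)$. By decomposing into trivial and free summands, one sees that the natural map $D_zN\otimes D_zN'\to D_z(N\otimes N')$ is bijective and that $D_z$ commutes with duals. So $D_z$ takes algebras to algebras and non-degenerate invariant forms to non-degenerate forms, and it preserves characteristic vectors. If $v^q=1$ for a power of two $q$, put
\[\Phi_v=D_v\circ D_{v^2}\circ\cdots\circ D_{v^{q/2}}.\]
This functor has the same properties, and does not depend on $q$. Each $v$-fixed vector of $N$ has a class in $\Phi_vN$.

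\begin{lemma}\label{lem:grading}
There is a natural grading $\Phi_vN=\bigoplus_{d\in\Gamma}(\Phi_vN)_d$, compatible with tensor products, such that $\Phi_vV_d$ is a line of degree $d$ for $d$ odd and is zero for $d$ even.
\end{lemma}

\begin{proof}
For $q/2\le d\le q$, the functor $D_{v^{q/2}}$ removes $d-q/2$ composition factors from each end of $V_d$, leaving $V_{q-d}$. Thus $\Phi_vV_d$ is zero for $d$ even, and is the middle composition factor for $d$ odd. A homomorphism between odd blocks of different sizes induces zero on the middle factors. So the grading defined by a Jordan decomposition is natural.

It follows that for $d,e$ odd, $V_d\otimes V_e$ has a single odd block, say of size $d\circ e$. The operation $\circ$ is associative. Since $V_{q-1}$ is the Heller translate of $V_1$, we have $(q-1)\circ e=q-e=(q-1)*e$ for $e<q$. By induction every odd number is a product of distinct numbers $2^i-1$, with the same factors for $\circ$ as for $*$. Both operations are commutative and these factors have square $1$, so the operations agree.
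\end{proof}

From now on $\Phi=\Phi_{u^2}$. Note that $u^2$ acts trivially on $\Phi N$.

\begin{lemma}\label{lem:eps}
Let $(N,b)$ be a symplectic $K[u]$-module. Then $d\in\cE_u(N)$ if and only if $b(ux,x)\ne0$ for some $x\in(\Phi N)_d$.
\end{lemma}

\begin{proof}
The form $b(ux,y)$ on $\Phi N$ is symmetric, so $b(ux,x)$ is additive in $x$. We may thus assume that $N$ is $W(e)$ or $V(2e)$. In the first case the function vanishes on both totally singular summands. In the second case $\Phi N=0$ if $e$ is even. If $e$ is odd, then $\Phi N$ is a symplectic plane of degree $e$. It has a basis $x,ux$ because $V_{2e}$ is induced from $\langle u^2\rangle$, and so $b(ux,x)\neq0$.
\end{proof}

In particular we recover the tensor product rules of \cite[Section 7]{Kor} in the form
\begin{equation}\label{eq:tensor}
\cJ_u(N\otimes N')=\cJ_u(N)\cJ_u(N'),\qquad\cE_u(N\otimes N')=\cE_u(N)*\cE_u(N').
\end{equation}

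\section{Decomposition of exterior algebras}

Let $z$ act on $Q$ with $z^2=1$. Put $Q_A=(Q/\Ker(z-1))^{[2]}$ and $Q_B=D_zQ$. Since $x\wedge zy+y\wedge zx=(z-1)(x\wedge zy)$, the rule $x\mapsto x\wedge zx$ defines a linear map $Q_A\to D_z\Lambda^2Q$. The resulting algebra map
\[\Lambda(Q_A\oplus Q_B)\to D_z\Lambda(Q)\]
is an isomorphism. Indeed, both sides turn sums into tensor products, and the cases $Q=V_1,V_2$ are clear.

Let $\beta$ be a $z$-invariant bilinear form on $Q$, not necessarily symmetric. Then $\Lambda\beta$ induces $\Lambda(\beta_A\perp\beta_B)$, where $\beta_A(x,y)=\beta(x,y+zy)^2$ and $\beta_B=D_z\beta$. By naturality it suffices to see this for the pairing of $Q$ with $Q^*$, where it is clear in dual bases permuted by $z$.

Now let $v^{2^r}=1$ on $Q$, and let $v$ act trivially on a space $E$. Iteration gives a space $Q_\sigma$ for each word $\sigma\in\{A,B\}^r$, and an isomorphism of algebras
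\begin{equation}\label{eq:ext}
\Phi_v\Lambda(Q\otimes E)\cong\bigotimes_\sigma\Lambda\bigl(Q_\sigma\otimes E^{[w(\sigma)]}\bigr).
\end{equation}
Here the \emph{weight} $w(\sigma)$ is $2^j$ if $A$ occurs $j$ times in $\sigma$. The isomorphism commutes with $\GL(E)$ and with the centralizer of $v$. The space $Q_\sigma$ lies in $\Phi_v\Lambda^{w(\sigma)}Q$ and is additive in $Q$.

Let $R(q)$ denote the $K[u]$-module with an orthonormal basis of size $q$ permuted cyclically. For $z=u^{q/2}$ and $q/2<d\le q$, the step $Q\mapsto(Q_A,Q_B)$ is
\begin{equation}\label{eq:step}
\begin{aligned}
V_d&\mapsto(V_{d-q/2},V_{q-d}),& V(d)&\mapsto(V(d-q/2),V(q-d))\quad(d<q),\\
W(d)&\mapsto(W(d-q/2),W(q-d)),& V(q),R(q)&\mapsto(R(q/2),0).
\end{aligned}
\end{equation}
For $V(d)$ with $d<q$ the form $b_A$ is alternating because $b(x,zx)=b(x,X^{q-1}x)=0$. For $V(q)$, use a cyclically permuted basis $x_i$ in which $x_i$ is paired with $x_{i+q/2}$.

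We need the following refinement of \cite[Theorem 1.1]{HS}.

\begin{lemma}\label{lem:labels}
If $v$ acts on $Q$ as $V_d$, then the non-zero $Q_\sigma$ are homogeneous lines. Their pairs (weight, degree) form the multiset $\cP(d)$.
\end{lemma}

\begin{proof}
For $d\le4$ this follows from $\Lambda^2V_3\cong V_3$ and $\Lambda^dV_d\cong V_1$. Let $q/2<d\le q$ with $q\ge8$. By induction and \eqref{eq:step}, the non-zero $Q_\sigma$ are lines indexed by the tokens $(w,g)$ of $\cP(d-q/2)$ and $\cP(q-d)$, where $w$ is the weight of $\sigma$ without its first letter. Since $D_{v^{q/2}}V_e=V_{\min(e,q-e)}$, such a line lies in the sum of the degrees $g$ and $q-g$.

Put $y=v^{q/4}$. For odd $e$, the space $\Phi_yV_e$ has degree $1$ if $e<q/2$, and degree $3$ if $e>q/2$. The blocks of $y$ on $Q$ have sizes $2$, $3$ or $4$. They contribute to $Q_{BA}$, to $Q_{AB}$ and $Q_{BB}$, and to $Q_{AA}$, respectively. So with respect to $y$, the space $Q_{\sigma_1\sigma_2}$ has degree $3$ if $\sigma_2=B$, and degree $1$ otherwise. Now $Q_\sigma\subseteq\Phi_v\Lambda^{w'}Q_{\sigma_1\sigma_2}$, where $w'$ is the weight of the remaining letters. Hence $Q_\sigma$ has degree $q-g$ if $\sigma_2=B$ and $w'=1$, that is, if $w=1$. Otherwise it has degree $g$.
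\end{proof}

\begin{lemma}\label{lem:factors}
For $v=u^2$, the space $\bigoplus_\sigma V_\sigma$ is a direct sum, orthogonal in type $C$, of the following homogeneous $u$-stable subspaces, which we call \emph{factors}.
\begin{enumerate}
\item[(A1)] Lines.
\item[(A2)] For each token $(2w,1)$ of $\cC(u)$, a plane of weight $w$ with a basis $p,up$.
\item[(C1)] Copies of $W(1)$.
\item[(C2)] For each marked token $(2w,1)$, a copy of $W(2)$ of weight $w$, spanned by orthogonal hyperbolic pairs $p,p'$ and $up,up'$.
\item[(C3)] For each token $(w,g)$ from a summand $V(2e)$ with $e$ odd, a plane of weight $w$ and degree $g$ with a hyperbolic basis $p,up$.
\item[(C4)] For each token $(w,1)$ from a summand $V(2e)$ with $e$ even, a plane of weight $w$ and degree $1$ with an orthonormal basis $p,up$.
\end{enumerate}
The factors \textup{(A1)} or \textup{(C1)} have total weight $n_0=n-w(\cC(u))$. The degrees of the factors \textup{(A1)} have product $1$, and so do those of the factors \textup{(A2)}.
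\end{lemma}

\begin{proof}
The isomorphism types follow from \eqref{eq:step}, since the steps with $q\geq4$ preserve the $2$-adic valuation of a block size which is not a power of two. For the degrees, write $V_{2e}=Q\oplus uQ$, where $u^2$ acts on $Q$ as $V_e$. Then $(V_{2e})_\sigma=Q_\sigma\oplus uQ_\sigma$, and Lemma \ref{lem:labels} applies. Each line from an odd block of $u$ comes from one block of $u^2$, so it is homogeneous too. Finally $g(\cP(d))=1$ for all $d$, since $\Lambda^dV_d$ is trivial.
\end{proof}

\section{Howe duality and bilinear forms}\label{sec:howe}

We attach to $\lambda$ a space $E$, a group $H$ acting on $M=\Lambda(V\otimes E)$ and commuting with $G$, a weight $\mu$ of $H$, and commuting elements $s(Y)\in H$ with $s(Y)^2=1$.

In type $A$, write $\lambda=\sum_{i=1}^l(\varpi_{k_i}+\varpi_{n-k_i})+\eta\varpi_{n/2}$ with $k_1\le\cdots\le k_l\le n/2$ and $\eta\in\{0,1\}$. Let $E$ have basis $e_1,\ldots,e_{l'}$, where $l'=2l+\eta$, and let $H=\GL(E)$. Put $m_i=n-2k_i$ and $\mu=(n-k_1,\ldots,n-k_l,n/2,k_l,\ldots,k_1)$, omitting $n/2$ if $\eta=0$. For an $l\times l$ matrix $Y$, let $s(Y)$ send $e_i$ to $e_i+\sum_jY_{ji}e_{l'+1-j}$ for $i\le l$, and fix the other $e_i$.

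In type $C$, write $\lambda=\sum_{i=1}^l\varpi_{k_i}$ as before. Let $E$ have basis $e_1,\ldots,e_l$ and let $H=\Sp_{2l}$. Put $m_i=n-k_i$ and $\mu=(m_1,\ldots,m_l)$, so that $M_\mu=\bigotimes_i\Lambda^{k_i}V$. The Levi subgroup $\GL(E)$ acts naturally, twisted by $\det^{-n}$. The unipotent radical of the negative Siegel parabolic consists of elements $s(Y)$ with $Y$ symmetric. On the dense set of matrices $Y=hh^T$ with $h\in\GL(E)$, the element $s(Y)$ acts as multiplication by $h(\chi^{\otimes l})$. Here $h$ acts as an algebra automorphism, and $\chi$ is the characteristic vector of $\Lambda(V)$.

In both types, let $U$ and $U^-$ be the positive and negative maximal unipotent subgroups of $H$, and let $\int:M\to K$ be the coefficient in top degree. We use the following facts from skew Howe duality \cite{AR,Don93}.
\begin{itemize}
\item $M$ is tilting for $G$ and for $H$. The submodule of $M_\mu$ generated by its highest weight space is $M_\mu^U\cong\Delta(\lambda)$.
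\item $M_\mu=T(\lambda)\oplus T'$, where each indecomposable summand of $T'$ is a summand of some $M_\nu$ with $\nu>\mu$.
\item If $\lambda'$ corresponds to $\nu$, then $(T(\lambda):\Delta(\lambda'))=[\Delta_H(\nu):L_H(\mu)]$.
\item Every $G$-map $M_\nu\to M_{\nu'}$, with $\nu'-\nu$ in the root lattice, is given by an element of $\Dist(H)$.
\end{itemize}
The projection onto $T'$ therefore factors through higher weight spaces. By the PBW theorem it is given by an element
\begin{equation}\label{eq:xi}
\xi\in\Dist^+(U^-)\Dist(H)\Dist^+(U)
\end{equation}
of weight zero. By functoriality, $\xi$ also projects $\Phi M_\mu$ onto $\Phi T'$.

For $I\subseteq\{1,\ldots,l\}$ and $x\in\Phi M$, define functions of $Y$ by
\[f_I=\det Y_{II},\qquad\varphi_x=\int ux\wedge s(Y)x\]
in type $A$, and by the square roots of these expressions in type $C$. The form $\int ux\wedge s(Y)y$ is symmetric, so $\varphi_x$ is additive in $x$. Also $\varphi_{s(Y')x}=\varphi_x$ for all $Y'$. Put $f_j=f_{\{1,\ldots,j\}}$, so $f_0=1$, and put
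\[f_\lambda=\prod_{j=1}^lf_j^{m_j-m_{j+1}}\qquad(m_{l+1}=0).\]

\begin{lemma}\label{lem:weyl}
Let an element of $\Phi\Delta(\lambda)$ have images $x\in\Phi M$ and $\bar x\in\Phi L(\lambda)$. Then $\varphi_x\in Kf_\lambda$, and $\varphi_x\ne0$ if and only if $b(u\bar x,\bar x)\ne0$.
\end{lemma}

\begin{proof}
All invariant bilinear forms on $\Delta(\lambda)$ are multiples of the pullback of $b$. In particular this holds for $\int x\wedge s(Y)y$. To find the multiple, evaluate on the highest and lowest weight monomials $x^+$ and $x^-$. The result is $\prod_{a=1}^n\det Y_{I_aI_a}$, where $I_a=\{i:k_i<\min(a,n+1-a)\}$ in type $A$, and $I_a=\{i:k_i<a\}$ in type $C$. This is $f_\lambda$ in type $A$ and $f_\lambda^2$ in type $C$. Now apply $\Phi$.
\end{proof}

Let $\cM$ be the span of all minors of $Y$, including $1$. In type $A$, put $\cS=\cM$. For a multiset $\cC$ of tokens, put $\cF(\cC)_1=\prod_t\cS^{[w(t)]}$ and $\cF(\cC)_d=0$ for $d\ne1$.

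In type $C$, put $\cS=\cS_0+\cS_1$, where $\cS_\epsilon$ is the span of the $f_I$ with $l-|I|\equiv\epsilon\pmod2$. A \emph{signing} of $\cC$ gives each unmarked token a sign $\epsilon(t)\in\Z/2$. Its \emph{degree} is $\prod_tg(t)^{\epsilon(t)}\in\Gamma$. Let $\cF(\cC)_d$ be the sum, over the signings of degree $d$, of the spaces
\[\cF(\cC,\epsilon)=\prod_{t\text{ unmarked}}\cS_{\epsilon(t)}^{[w(t)]}\prod_{t\text{ marked}}\cM^{[w(t)/2]}.\]

\begin{lemma}\label{lem:functions}
We have $\{\varphi_x:x\in(\Phi M)_d\}=f_l^{n_0}\cF(\cC(u))_d$, except that $\varphi=0$ in type $A$ when $\eta=1$ and $n_0>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext}, $\Phi M$ is the tensor product of the algebras $\Lambda(P\otimes E^{[w]})$, where $P$ runs over the factors of Lemma \ref{lem:factors} and $w$ is the weight of $P$. The maps $u$, $\int$ and $s(Y)$ are tensor products accordingly. For $s(Y)$ in type $C$, this is because $\Phi$ preserves characteristic vectors. So $\varphi$ is multiplicative, up to one overall scalar. By additivity it suffices to evaluate it on the monomials of each factor. We take $w=1$, since in general the value is raised to the power $w$. Write $p_I=\bigwedge_{i\in I}p\otimes e_i$.

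In (A1), the value on $p_I$ is zero unless $\eta=0$ and $I=\{1,\ldots,l\}$, and then it is $f_l$. In (A2), the value on $p_I\wedge(up)_J$ is $(\int e_I\wedge s(Y)e_J)^2$. These values span $\cS^{[2]}$, and they vanish unless $|I|+|J|=l'$. By the last sentence of Lemma \ref{lem:factors}, only the degree $d=1$ contributes.

In type $C$, the Cauchy--Binet formula shows that $h(\chi^{\otimes l})$ is $\sum\det(Y_{IJ})\,p_I\wedge p'_J$ for a hyperbolic pair, and $\sum f_I\,p_I$ for a unit vector. In (C1) only the monomial $1$ contributes, with value $f_l$. In (C2), consider $p_I\wedge(up)_J\wedge p'_{I'}\wedge(up')_{J'}$. It contributes only if $I\cap J=I'\cap J'=\emptyset$ and $|I\cup J|=|I'\cup J'|$. It then has degree $1\in\Gamma$, and its value is the minor of $Y$ complementary to $(I\cup J,I'\cup J')$. In (C3) and (C4), the monomial $p_I\wedge(up)_J$ contributes only if $I\cap J=\emptyset$. It has degree $g^{|I\cup J|}$ and value $f_{(I\cup J)^c}$.
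\end{proof}

Apply this calculation to the two sides of $W(2)\perp V(2)\cong V(2)^3$ \cite[Lemma 5.15]{Kor}, and separate even and odd exterior powers. In type $C$ this gives
\begin{equation}\label{eq:three}
\cM\cS_\epsilon=\sum_{\epsilon_1+\epsilon_2+\epsilon_3=\epsilon}\cS_{\epsilon_1}\cS_{\epsilon_2}\cS_{\epsilon_3}.
\end{equation}

\section{Products of minors and Pfaffians}

In type $A$, let $\cR=K[Y]$. In type $C$, let $\cR$ be the polynomial ring in $y_i=Y_{ii}^{1/2}$ and $A_{ij}=Y_{ij}+y_iy_j$ $(i<j)$. We have
\[\det(A+yy^T)=\det A+\det\begin{pmatrix}0&y^T\\y&A\end{pmatrix},\]
and one of the two terms vanishes by parity. Hence the $f_I$ are the principal Pfaffians of the bordered alternating matrix. In particular $f_I$ is homogeneous in $y$, of degree $0$ or $1$ according to the parity of $|I|$. In both types, $f_1,\ldots,f_l$ are distinct irreducible elements of $\cR$. We put $\cS^c=0$ for $c<0$.

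The next lemma uses a standard Frobenius splitting construction; compare \cite[Sections 1.3 and 2.2]{BK}.

\begin{lemma}\label{lem:trace}
Let $J\subseteq\{1,\ldots,l\}$ and $f^J=\prod_{j\in J}f_j$. There is an additive map $\phi:\cR\to\cR$ such that
\[\phi(h_1h_2^2)=\phi(h_1)h_2,\qquad\phi(f^J)=1,\qquad\phi(\cS^a)\subseteq\cS^{\lfloor(a-|J|)/2\rfloor}.\]
In type $C$ it sends $y$-degree $e$ to $y$-degree $(e-e_J)/2$, where $e_J$ is the number of odd elements of $J$.
\end{lemma}

\begin{proof}
Let $Z$ be the Grassmannian of $l$-spaces in $K^{2l}$, or the spinor variety of type $D_{l+1}$. Then $\operatorname{Spec}\cR$ is the big cell of $Z$. Its complement $D$ is a hyperplane section, and the projective coordinates span $\cS$. By projective normality \cite[Section 3.1]{BK}, $H^0(Z,\mathcal O(aD))=\cS^a$. The volume form of the big cell has divisor $-2lD$.

Let $\Tr$ send $c\prod x_i^{e_i}$ to $c^{1/2}\prod x_i^{(e_i-1)/2}$ if all $e_i$ are odd, and to zero otherwise, where the $x_i$ are all the variables of $\cR$. This is the trace of Frobenius $F_*\omega_Z\to\omega_Z$ in coordinates. It maps sections of $\omega_Z(2jD)$ to sections of $\omega_Z(jD)$. Thus $\Tr(\cS^{2c+2l})\subseteq\cS^c$ for every integer $c$.

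Let $\Pi\in\cS^{2l-1}$ be the product of $f_1,\ldots,f_l$ and of the $f_{\{j,\ldots,l\}}$ with $2\le j\le l$. Give the variable in position $(i,j)$ the weight $(i-j)^2$, placing $y_i$ at $(i,i)$. In each factor the antidiagonal term is the unique term of largest weight. These terms use every variable exactly once, so the constant $\Tr\Pi$ is $1$. Now $\phi(h)=\Tr(h\Pi/f^J)$ has all the stated properties.
\end{proof}

\begin{prop}\label{prop:monomial}
Let $f$ be a monomial in $f_1,\ldots,f_l$. In type $A$, we have $f\in\cF(\cC)_1$ if and only if $f=\prod_{t\in\cC}f_{j(t)}^{w(t)}$ for some $0\le j(t)\le l$. In type $C$, we have $f\in\cF(\cC)_d$ if and only if moves lead from $\cC$ to an unmarked multiset $\cC'$ such that, for some $0\le j(t)\le l$,
\[f=\prod_{t\in\cC'}f_{j(t)}^{w(t)},\qquad d=\prod_{t\in\cC'}g(t)^{l-j(t)}.\]
\end{prop}

\begin{proof}
We start with type $C$, and extend the moves to signings. In (M1) the token gets either sign. In (M2) the two tokens must have the same sign, which the new token inherits. In (M3) the three signs must add up to the old one. Signed moves preserve the degree. They do not enlarge $\cF(\cC,\epsilon)$, by $\cS^{[2]}\subseteq\cM$ and \eqref{eq:three}. Every signing of $\cC'$ is reached from a signing of $\cC$, so the condition is sufficient.

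For necessity we prove the following by induction on the total weight. \emph{Suppose that $f$ lies in a sum of spaces $\cF(\cC,\epsilon)$, where all the multisets have the same weights and marks. Then signed moves take one of them to an unmarked multiset for which $f=\prod f_{j(t)}^{w(t)}$ with $l-j(t)\equiv\epsilon(t)$.} Weight zero is trivial. Write $f=f^Jf'^2$ and take $\phi$ from Lemma \ref{lem:trace}, so that $\phi(f)=f'$.

Suppose that no token has weight one. Then $f\in K[Y]$. This forces $J=\emptyset$, since otherwise $(f^J)^2$ has degree one in $Y_{jj}$ for $j=\max J$, and is not a square in $K(Y)$. If there are $a$ marked tokens of weight two, then $\phi(\cM^a)\subseteq\phi(\cS^{2a+1})\subseteq\cS^a$ by \eqref{eq:three}. Erase these marks, with all choices of signs, and halve all weights. Then $f'$ lies in the sum of the resulting spaces, and induction applies.

Suppose that some token has weight one. Remove all marked tokens of weight two by (M3), with all choices of signs. By \eqref{eq:three} the sum is unchanged. Let $a$ be the number of tokens of weight one and $c=\lfloor(a-|J|)/2\rfloor$. Call a token odd or even according to the parity of $l-\epsilon(t)$. Consider a term with $e$ odd tokens of weight one. The product of its spaces of weight one is killed by $\phi$ unless $e'=(e-e_J)/2$ is an integer with $0\le e'\le c$. In that case it is mapped into the product of $e'$ odd and $c-e'$ even spaces $\cS_\epsilon$.

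In such a term, set aside one token of weight one and parity $j$ for each $j\in J$, and put $j(t)=j$. If $a-|J|$ is odd, set aside one more even token, with $j(t)=0$. Exactly $2e'$ odd and $2(c-e')$ even tokens of weight one remain. Merge these in pairs by (M2), and halve the weights of all tokens not set aside. Again $f'$ lies in the sum of the resulting spaces, and induction applies.

In type $A$, sufficiency is clear. For necessity use the last two paragraphs, without marks or signs and allowing $a=0$. Two merged tokens receive the same value $j(t)$.
\end{proof}

\section{Hesselink normal forms on Weyl modules and basic modules}\label{sec:A}

We first compare Proposition \ref{prop:monomial} with the definition of $\cD_u(\lambda)$. A function $j(t)$ is the same as a chain $\cC_i=\{t:j(t)<i\}$, $1\le i\le l$. The equation $f_\lambda=f_l^{n_0}\prod f_{j(t)}^{w(t)}$ says that $w(\cC_i)=n-m_i$ for all $i$, and we have $\prod_tg(t)^{l-j(t)}=\prod_ig(\cC_i)$. In type $A$ with $\eta=1$, the condition $n_0=0$ is the requirement for $k=n/2$. So Lemma \ref{lem:functions} gives
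\begin{equation}\label{eq:key}
d\in\cD_u(\lambda)\iff\varphi_x=f_\lambda\text{ for some }x\in(\Phi M)_d.
\end{equation}
With Lemmas \ref{lem:eps} and \ref{lem:weyl}, this shows that
\begin{equation}\label{eq:upper}
\cE_u(L(\lambda))\subseteq\cD_u(\lambda)\quad\text{whenever }\Phi\Delta(\lambda)\to\Phi L(\lambda)\text{ is onto.}
\end{equation}

Suppose that $G$ has type $A$ and $1\in\cD_u(\lambda)$. Take the product $x_0$ of the monomials $p_{\{1,\ldots,l\}}$ in the factors (A1), and of the monomials $p_{\{1,\ldots,l'-j(t)\}}\wedge(up)_{\{1,\ldots,j(t)\}}$ in the factors (A2). Then
\begin{equation}\label{eq:x0}
x_0\in(\Phi M_\mu)_1\text{ is fixed by }U\text{, and }\varphi_{x_0}\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA} (i) and (ii)]
Tilting modules are determined by their characters and are closed under tensor products. So $\ch N\mapsto\cJ_u(N)$, for $N$ tilting, extends to a homomorphism on the character ring. By Lemma \ref{lem:labels} it agrees with $\theta_u$ on the tilting modules $\Lambda^kV$. This proves the formula for $\cJ_u$.

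In (i), by \eqref{eq:upper} and Lemma \ref{lem:weyl} it remains to find, for each $d\in\cD_u(\lambda)$, an element of $(\Phi T(\lambda))_d$ on which $\varphi$ is non-zero. In type $A$ we take $x_0$, which is killed by $\xi$.

In type $C$, the map $\varphi$ is linear and equivariant for the negative Siegel parabolic. Its unipotent radical acts trivially on the image, and $\GL(E)$ acts by substitution. Since $f_\lambda^2=\int x^+\wedge s(Y)x^-$ with $x^\pm\in M_\mu^U$, the function $f_\lambda$ has weight $\mu$ and is fixed by $U_0=U\cap\GL(E)$. So in \eqref{eq:key} we may take $x$ of weight $\mu$. By the PBW theorem, $\xi$ is the sum of an element of $\Dist(\GL(E))\Dist^+(U_0)$ and of terms that begin with an element of the augmentation ideal of the unipotent radical. Hence $\varphi_{\xi x}=0$, and $x-\xi x$ is the required element.

In (ii) we have $l=1$. Put $m=n-\kappa$, and define
\[b_\lambda(x,y)=\int x\wedge s(1)y\qquad(x,y\in T(\lambda)).\]
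By the proof of Lemma \ref{lem:weyl}, the associated map $T(\lambda)\to T(\lambda)^*\cong T(\lambda)$ is non-zero on the highest weight space. It is therefore bijective, as $T(\lambda)$ is indecomposable. If $x$ has $\SL_2$-weight $j$, then $\varphi_x\in Kf_1^j$. Lemma \ref{lem:functions} with $u=1$ now shows that $b_\lambda$ is alternating, because $m<n$. Finally $\varphi$ is $U^-$-invariant, so by \eqref{eq:xi} it vanishes on $\Phi T'$. Lemma \ref{lem:eps} and \eqref{eq:key} give $\cE_u(T(\lambda))=\cD_u(\lambda)$.
\end{proof}

For (iii) we regard $M$ as an $\SL_2$-module. In type $A$ everything respects the exterior degree, and when applying the functors below we keep only $\Lambda^n(V\otimes E)$. Let $\mathcal A$ be the category of $\SL_2$-modules with weights at most $n$, modulo the Serre subcategory of those with weights less than $m=n-\kappa$. This is a highest weight category. For $m\le\nu\le n$, the groups $\Ext^i(\Delta(\nu),N)$ are the same in $\mathcal A$ as for $\SL_2$ \cite[Appendix A3]{Don98}. So $N$ is tilting in $\mathcal A$ if and only if these groups vanish for all $i>0$, both for $N$ and for $N^*$.

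\begin{lemma}\label{lem:good}
If $v\in G$ is unipotent and $o(v)\ge2\kappa-3$, then $\Phi_vM$ is tilting in $\mathcal A$.
\end{lemma}

\begin{proof}
By \eqref{eq:ext} and \eqref{eq:step}, $\Phi_vM$ is a tensor product with one factor $L(1)^{[w]}\oplus K^2$ or $L(1)^{[w]}$ for each token $(w,g)\in\cP(v)$. In type $C$ these come from hyperbolic planes of weight $w$ and lines of weight $2w$. Here $U^-$ acts as in Lemma \ref{lem:functions}, and $U$ acts by the adjoint operators. The $o(v)$ factors with $w=1$ are tilting, and $\Phi_vM$ is self-dual. So it suffices to prove the vanishing for $T(a)\otimes L(c)$, where $a\le o(v)$ and $c\le n-o(v)$.

Let $q$ be the power of two with $q\le\kappa<2q$. If $a\le q-2$, all weights are at most $m+1$, and the vanishing is clear. Otherwise $T(a)$ is a summand of $T(a-q+1)\otimes L(q-1)$. Write $c=c_0+qc_1$ with $0\le c_0<q$. Then $T(a-q+1)\otimes L(q-1)\otimes L(c)$ embeds in
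\[T(a-q+1)\otimes L(q-1)\otimes L(c_0)\otimes\nabla(c_1)^{[q]}.\]
The weights of the quotient are at most $n-2q<m$, so the two modules are isomorphic in $\mathcal A$. The displayed module has a good filtration, by Steinberg's theorem and repeated use of $L(1)\otimes\nabla(j)^{[2]}\cong\nabla(2j+1)$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $z$ be an automorphism of $N\in\mathcal A$ with $z^2=1$. If $N$ and $D_zN$ are tilting, then $D_zF(N)\cong F(D_zN)$, naturally in the additive functor $F$.
\end{lemma}

\begin{proof}
Put $I=\im(z-1)$ and $Z=\Ker(z-1)$. The sequences $0\to Z\to N\to I\to0$ and $0\to I\to Z\to D_zN\to0$ give $\Ext^i(\Delta(\nu),I)\cong\Ext^{i+1}(\Delta(\nu),I)$ for $i>0$. These groups vanish, since $\mathcal A$ has finite global dimension. The same holds for $I^*$. So $I$ and $Z$ are tilting, and both sequences split. Thus $N\cong D_zN\oplus I\oplus I$, where $z-1$ maps one copy of $I$ identically to the other and kills the rest.
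\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} (iii)]
Let $F(N)$ be the image of $N_m^U$ in the $U^-$-coinvariants of $N$. The functors $N_m$, $N_m^U$ and $F(N)$ are defined on $\mathcal A$. We have $F(M)=L(\lambda)$, since for $M$ the map in question is the canonical map $\Delta(\lambda)\to\nabla(\lambda)$. Apply Lemmas \ref{lem:good} and \ref{lem:split} at each step of $\Phi_v$, for $v=u$ or $u^2$. This identifies $\Phi_v\Delta(\lambda)$ with $(\Phi_vM)_m^U$, and $\Phi_vL(\lambda)$ with its quotient $F(\Phi_vM)$. These identifications are induced by the natural maps, so they respect the $\Gamma$-grading.

By unitriangularity, there are integers $c_\nu$ with $\dim F(N)=\sum_{\nu\ge m}c_\nu\dim N_\nu$ for all tilting objects $N$. Applied to the $G$-weight spaces of $M$, this gives $\ch L(\lambda)=\sum c_\nu\ch M_\nu$. Applied to the summands $(\Phi_uM)_d$, it gives $\cJ_u(L(\lambda))=\sum c_\nu\cJ_u(M_\nu)=\theta_u(\ch L(\lambda))$.

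By \eqref{eq:upper}, it remains to find for each $d\in\cD_u(\lambda)$ a $U$-fixed $x\in(\Phi M_\mu)_d$ with $\varphi_x\ne0$. In type $A$ this is \eqref{eq:x0}. In type $C$, choose $\cC_1\subseteq\cC(u)$ with weight $\kappa$ and label $d$. For each factor of Lemma \ref{lem:factors} not belonging to $\cC_1$, take the $H$-submodule generated by $1$. Let $N'$ be the tensor product of these. Its highest weight vector $x'=1$ has weight $m$. For the factors belonging to $\cC_1$, take the trivial module $K(p\wedge up')$ in case (C2), the trivial module $Kp$ in case (C3), and the whole algebra $L(1)^{[w/2]}\otimes L(1)^{[w/2]}$ in case (C4). Let $N''$ be their tensor product. Then $N'\otimes N''$ has degree $d$. The invariant pairings on the factors (C4) give an $H$-map $\operatorname{ev}:N''\to K$.

We claim that $x'$ lifts to a $U$-fixed vector $x$ of weight $m$ under $1\otimes\operatorname{ev}$. This is trivial if $\cC_1$ has no factor (C4). Otherwise let $w\ge2$ be the largest weight of such a factor. At least $o(u)-(\kappa-w)\ge w-1$ tensor factors of $N'$ are $L(1)$. So $x'$ lies in a summand of $N'$ with a tensor factor $L(w-1)=L(1)\otimes\cdots\otimes L(1)^{[w/2]}$. For any module $P$, the map $P\otimes(P^*\otimes P)\to P$ given by evaluation splits. Hence $1\otimes\operatorname{ev}$ splits over that summand, which proves the claim.

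On $N'$, the $U^-$-invariant functional $y\mapsto\varphi_y(1)$ vanishes below the top weight. On a factor (C4) it takes the values $1,1,1,0$ on $1,p,up,p\wedge up$. A monomial of weight zero in $N''$ which is constant in one factor (C4) contains $p\wedge up$ in another. So the functional agrees with $\operatorname{ev}$ in weight zero. Thus $\varphi_x(1)\ne0$.
\end{proof}

\begin{example}
Let $G=\Sp_8$ and $V=V(2)\perp V(6)$. The Weyl module $N=\Delta(\varpi_3)$ is irreducible, with character $\ch\Lambda^3V-\ch V$. For $u$, $u^2$, $u^4$ the invariant $\cJ$ is $0$, $4[1]+4[3]$, $8[1]$. Since $\cC(u)=\{(1,1),(1,3),(2,3)\}$, we have $\cE_u(N)=\{1,3\}$. For $u^2$ and $u^4$ the set $\cE$ is empty. By \eqref{eq:rec}, $N\cong V(2)^2\perp V(6)^2\perp W(8)^2$.
\end{example}

\section{Hesselink normal forms when the radical is one-dimensional}\label{sec:B}

We use the following result of Korhonen.

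\begin{lemma}[{\cite[Lemma 6.11]{Kor}}]\label{lem:perp}
Let $\gamma\ne0$ be a fixed vector in a symplectic $K[u]$-module, and let $r$ be least with $\Ker X^r\not\subseteq\gamma^\perp$. Then $\gamma=X^{r-1}\delta$ for some $\delta$, and $\gamma\notin\im X^r$. On passing to $\gamma^\perp/K\gamma$, the invariants change as follows. If $r=1$, two blocks of size one disappear. If $r>1$ and $\delta\in\gamma^\perp$, two blocks of size $r$ are shortened by one. If $r>1$ and $\delta\notin\gamma^\perp$, one block of size $r$ is shortened by two, and $\varepsilon_u(r-2)$ becomes $1$ if $r>2$. Nothing else changes, except possibly $\varepsilon_u(r)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmB}]
In type $A$, identify $M_\mu$ with the orthogonal summand $\Lambda^kV^*\otimes\Lambda^kV$ of $\Lambda^\kappa(V\oplus V^*)$, where $V\oplus V^*$ is the orthogonal sum of the $W(d_i)$. In both types, the component $\gamma$ of $\chi$ in exterior degree $\kappa$ spans $M_\mu^G$. Put $\psi=\langle\gamma,-\rangle$.

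Write $m+1=2^\tau(m'+1)$, so that $m'$ is even. By the linkage principle and tensoring with $L(2^\tau-1)$, for $m<\nu\le n$ the module $L(m)$ occurs in $\Delta(\nu)$ only if $\nu=n$. Its multiplicity there is $[\Delta(m'+2):L(m')]=1$. So $T(\lambda)$ has Weyl factors $\Delta(\lambda)$ and $K$. Since it is self-dual, we get $\gamma\in T(\lambda)$ and $\psi(T')=0$. With respect to $b_\lambda$ we have $\Delta(\lambda)=T(\lambda)\cap\Ker\psi=\gamma^\perp$, and $L(\lambda)=\gamma^\perp/K\gamma$. We compute $r$ and $\psi(\delta)$ in Lemma \ref{lem:perp}.

For $v=u^{2^j}$ we have $\Phi_v\chi=\prod_{t\in\cP(v)}(1+\gamma_t)$, where $\gamma_t$ is of the form $p\wedge p'$ or $p$ and has exterior degree $2w(t)$. Thus $\Phi_v\gamma\ne0$ if and only if some submultiset of $\cP(v)$ has weight $2^\tau$. As weights are powers of two, this means that $\rho_j>0$. Now take $v=u^{2^\alpha}$. Then $\Phi_v\psi\ne0$, so $\psi$ is non-zero on a $v$-fixed vector and $r\le2^\alpha$. This settles the case $\alpha=0$.

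Let $\alpha>0$ and $z=u^{2^{\alpha-1}}$. The tokens of $\cP(z)$ of weight less than $\kappa$ have total weight $2^\tau-1$. On passing to $\cP(v)$, each weight either stays or splits into two halves. So $\cP(v)$ has exactly $\rho_\alpha$ tokens of weight $2^\tau$, and $\Phi_v\gamma$ is the sum of their $\gamma_t$. Group these terms according to the spaces $Q_\sigma$, where $Q$ runs over the chosen summands for $u$. Each $Q_\sigma$ is $W(e)$, $V(e)$ or $R(e)$ with $e\le2^\alpha$. Its contribution, if any, is the lowest non-constant component of its characteristic vector. Since $\Phi_z\gamma=0$, every contribution is killed by $D_z$. By \eqref{eq:step}, this happens only for $W(2^\alpha)$ and $R(2^\alpha)$.

It follows that $\Phi_v\gamma$ is a sum of $\rho_\alpha$ orthonormal vectors which $\langle u\rangle/\langle v\rangle$ permutes freely. So $2^\alpha\mid\rho_\alpha$. The sum $\delta_0$ of a set of orbit representatives satisfies $X^{2^\alpha-1}\delta_0=\Phi_v\gamma$ and $\psi(\delta_0)=\rho_\alpha/2^\alpha$. The operator $X^{2^\alpha-1}=\sum_{i<2^\alpha}u^i$ is self-adjoint on $\Phi_vM_\mu$, so $\psi$ vanishes on its kernel. Taking classes of $v$-fixed vectors, we conclude that $r=2^\alpha$ and $\psi(\delta)=\rho_\alpha/2^\alpha$ in $K$. This proves everything except (iv).

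Since $\gamma\notin\im X^r$, the $v$-fixed vectors of $L(\lambda)$ lift to $v$-fixed vectors $x\in\gamma^\perp$. For these, $b_\lambda(X^{r-1}x,x)=b_\lambda(zx,x)$. Form $\varphi$ with $z$ in place of $u$. Both $\varphi$ and $\psi$ vanish on $\Phi_vT'$. Hence $\varepsilon_u(r)=1$ on $L(\lambda)$ if and only if some $x\in(\Phi_vM_\mu)_1$ has $\psi(x)=0$ and $\varphi_x\ne0$.

In type $A$, some token of weight $\kappa$ splits, so it lies in $\cC(z)$. The vector $x_0$ of \eqref{eq:x0} then works, because $\psi$ is a $G$-map to a higher weight space and so kills $U$-fixed vectors. In type $C$, a monomial of $\Phi_vM_\mu$ on which $\varphi$ is non-zero selects tokens of $\cC(z)$ of total weight $\kappa$. It therefore selects a single token. If there is a marked token of weight $\kappa$, take $x=p\wedge up'$ in its factor. If not, the $\gamma_t$ above are the vectors $p,up$ in the factors (C4) of weight $\kappa$. The factors (C3) of weight $\kappa$ have degree different from $1$, by Section \ref{sec:not}. So in degree $1$ the functionals $\varphi_x(1)$ and $\psi(x)$ are proportional, and no such $x$ exists.
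\end{proof}

\begin{example}
Let $G=\Sp_{10}$, $\lambda=\varpi_4$ and $V=V(10)$. Then $\tau=1$, $\alpha=0$ and $\ch T(\lambda)=\ch\Lambda^4V-\ch\Lambda^2V+1$. On $L(\lambda)$, of dimension $164$, the invariant $\cJ$ for $u,u^2,u^4,u^8$ is $0$, $4[5]$, $4[3]$, $28[1]$. We have $\cE_u=\{3*7\}=\{5\}$, and $\cE$ is empty for the higher powers. Thus $L(\varpi_4)\cong W(8)\perp V(10)^2\perp W(16)^4$.
\end{example}

\section{Hesselink normal forms on spin modules}\label{sec:C}

We use standard properties of the spin module \cite{Che}. It turns orthogonal sums into tensor products. Its restriction to an orthogonal group $\operatorname{O}(V)$ is induced from a twisted half-spin module of $\SO(V)$. If $V=Q\oplus Q'$ with both summands totally singular, then $S\cong\Lambda(Q)^{[2]}$ for $\SL(Q)$. The exterior powers are the weight spaces of the centre of $\GL(Q)$, and the form $b_S$ pairs complementary degrees.

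\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{eq:tensor} we may assume that $V$ is $W(d)$ or $V(2d)$. For $W(d)$ we have $S\cong\Lambda(V_d)$, so Lemma \ref{lem:labels} gives (i). Only the middle exterior power can contribute to $\cE_u(S)$. So this set is empty for $d$ odd, and is $\{1\}$ for $d$ even by Theorem \ref{thmA} (i).

Let $V=V(2d)$. Then $u$ preserves a quadratic form, and lies outside $\SO(V)$ because $u-1$ has odd rank \cite[Chapter 6]{LS}. So $S$ is induced from $\langle u^2\rangle$, and $\cJ_u(S)=0$. If $d$ is even, then $u^2$ acts on $V$ as $V(d)^2$. Hence $\Phi S=0$ and $\cE_u(S)=\emptyset$.

If $d$ is odd, then $V=Q\oplus uQ$, where $Q$ is totally singular and $u^2$ acts on it as $V_d$ \cite[Lemma 7.2]{Kor}. The forms $\beta(x,y)=b(ux,y)$ on $Q$ and $\beta_S(x,y)=b_S(ux,y)$ on $S$ are non-degenerate and $u^2$-invariant. Both are unchanged when $(x,y)$ is replaced by $(u^{-1}hux,hy)$ with $h\in\SL(Q)$. Since $u$ inverts the centre of $\GL(Q)$, distinct exterior powers are orthogonal for $\beta_S$. By Schur's lemma, $\beta_S$ is a non-zero multiple of $(\Lambda^j\beta)^{[2]}$ on each of them. Now $\Phi(\Lambda\beta)$ is the exterior form of the orthogonal sum of the non-degenerate lines $Q_\sigma$. So $\beta_S(x,x)\ne0$ for every monomial $x$ in these lines. By Lemmas \ref{lem:eps} and \ref{lem:labels}, $\cE_u(S)$ consists of all products of labels in $\cP(d)$.
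\end{proof}

\begin{remark}
This also settles the half-spin modules of $\SO(V)$ for $n$ even. If $u$ commutes with an element of $\operatorname{O}(V)\setminus\SO(V)$, the two halves of $S$ are isometric $K[u]$-modules. Otherwise $u$ lies in a subgroup $\SL(Q)$ \cite[Proposition 6.22]{LS}. The halves are then the even and odd parts of $\Lambda(Q)$, and Lemma \ref{lem:labels} and Theorem \ref{thmA} (i) apply.
\end{remark}

\begin{example}\label{ex:fail}
For $V=V(10)$, Theorem \ref{thmC} gives $S\cong V(2)\perp V(6)\perp V(10)\perp V(14)$. For $V=W(3)$ it gives $\cJ_u(S)=2[1]+2[3]$. In this second case $\ch S=\ch\Lambda^3V-2\ch V$, so $\theta_u(\ch S)=4[1]-4[3]$. Here $\kappa=3$ and $o(u)=1$, so the condition on $o(u)$ in Theorem \ref{thmA} (iii) cannot be dropped.
\end{example}

\end{document}
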